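# Quantum Limit to Spin Diffusion in a Trapped Unitary Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Whether quantum mechanics limits how slowly a conserved quantity can diffuse is a question common to correlated metals, nuclear matter and cold atoms. Key evidence comes from trapped Fermi gases at a scattering resonance, whose spin diffusivity was found to level off at $6.3\,\hbar/m$ [1]. A derivation of such a limit has been missing, because there is no controlled theory of transport in the degenerate gas. Here we show that in an elongated harmonic trap none is needed. Kinetic theory in the dilute halo and the second law in the strongly interacting core give an explicit lower bound, of order $\hbar/m$, on the dc spin diffusivity. It applies whether the core is normal or superfluid. For wide clouds we also obtain the exact asymptotic spin drag and diffusivity at every $T/T_F$. Neither is a universal function of $T/T_F$: both depend logarithmically on the cloud radius, with prefactors fixed by thermodynamics. The universal bulk conductivity enters in the third term of an expansion, from which it can be extracted exactly.**

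Sommer, Ku, Roati and Zwierlein [1] obtained the spin drag coefficient $\Gamma_{\rm sd}$ and the spin diffusivity $D_{\rm s}$ from the relaxation of the spin dipole in a cigar-shaped cloud. They interpreted the plateau of $D_{\rm s}$ as a quantum limit, supported by a mean-free-path estimate. For the homogeneous gas, a Luttinger–Ward approximation later gave a minimum near $1.3\,\hbar/m$ [2], and a recent experiment on a partially polarized gas in a box gave $2.2\,\hbar/m$ [3]. Deriving lower bounds on diffusivities remains an open problem [4,5].

The role of the trap is best understood in the classical regime. There, Bruun and Pethick [6] showed that the dilute outer region carries much of the current, and they cut this region off by hand. Goulko, Chevy and Lobo [7] reduced the problem to the conductance of a cylinder. From a cutoff argument and simulations, they found a logarithmic enhancement that violates the scaling used in [1]. They left the degenerate gas open. Schäfer [8] treated the outer region with a two-fluid model, and Heiselberg [9] argued that at low temperature spin flows through the centre instead. We prove the logarithmic law of [7], determine its next term and the structure of its constant term, and extend it to all temperatures.

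The mechanism can be anticipated by a simple estimate. Set $k_B=1$ and let $\lambda=(2\pi\hbar^2/mT)^{1/2}$. A dilute resonant gas has spin conductivity $\sigma_{\rm s}\sim1/\hbar\lambda$, whatever its density. In a harmonic trap each e-fold of density occupies the same transverse area, so each conducts equally well until collisions become rare. Magnetization is stored mainly where the fugacity is of order one or larger, with susceptibility $\chi_{\rm s}\sim1/T\lambda^3$. The diffusivity should therefore be about $\hbar/m$ times the number of collisional e-folds.

Consider a balanced gas at unitarity, with density $n$ per spin state, in a trap with radial frequency $\omega$ and axial frequency $\omega_z\to0$. Each slice is then a cylinder with on-axis chemical potential $\mu=T\eta$. Define
$$\Lambda=\frac{T}{\hbar\omega},\qquad R^2=\frac{T}{m\omega^2},\qquad u=\frac{r^2}{2R^2},\qquad A=\frac{3\pi}{8\sqrt2},\qquad \sigma_0=\frac{A\hbar}{mT\lambda^3}.$$
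Since $R=\Lambda\lambda/\sqrt{2\pi}$, large $\Lambda$ means a wide cloud.

Opposite axial forces $\pm F$ on the two spin states drive a spin current $2FG$. We write the conductance $G$ and the susceptibility per unit length $X$ as
$$G=2\pi R^2\sigma_0\,g,\qquad X=\frac{2\pi R^2}{T\lambda^3}\,x(\eta),\qquad x(\eta)=T\lambda^3\!\int_{-\infty}^{\eta}\!\chi_{\rm s}\,d\eta' ,$$
where $\chi_{\rm s}=\partial(n_\uparrow-n_\downarrow)/\partial(\mu_\uparrow-\mu_\downarrow)$. Equilibrium profiles are taken in the local density approximation, so $x$ is a universal function. The dc diffusivity of the cylinder is
$$\bar D=\frac GX=A\,\frac{g}{x}\,\frac{\hbar}{m}.\tag{1}$$

Fix a small fugacity $\varepsilon$. The halo is the region $u>u_c=\max(0,\eta-\ln\varepsilon)$, where the local fugacity is below $\varepsilon$. The rest is the core. We use two physical inputs.

(i) The halo obeys the linearized Boltzmann equation, which is the leading order in the fugacity [10].

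(ii) The power supplied by the force equals the total dissipation, and the dissipation in the core is not negative.

Our first result is that for $\eta\ge\ln\varepsilon$ and every $Y>0$,
$$g\ \ge\ \frac{Y^2}{\,Y-1+e^{-Y}+\dfrac{\pi}{4}\,\dfrac{(u_c+Y)(e^{2Y}-1)}{(\varepsilon\Lambda)^2}\,}.\tag{2}$$
A slice with no core has $g\ge2$. Equation (2) leads to the quantum limit
$$\boxed{\ \bar D\ \ge\ \frac{A\,Y}{x(\eta)}\,\frac{\hbar}{m}\ \ge\ 1.107\,Y\Big(\frac{T}{T_F}\Big)^{3/2}\frac{\hbar}{m}\quad\text{whenever}\quad \frac{\pi}{2}(u_c+Y)e^{2Y}\le(\varepsilon\Lambda)^2 ,\ }\tag{3}$$
with $T_F$ evaluated on the axis. No quasiparticles or transport laws are assumed in the core.

The first bound in (3) does not deteriorate on cooling. The pairing gap makes $\chi_{\rm s}$ exponentially small at large $\eta$, so $x(\eta)$ increases to a finite pure number $x_\infty$. With this one further equilibrium input,
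$$\bar D\ge \frac{A}{x_\infty}\,Y\,\frac{\hbar}{m}.$$
One may take $Y=1$ down to $T\sim\mu^{1/3}(\hbar\omega/\varepsilon)^{2/3}$, which is a vanishing fraction of $T_F$ in a wide cloud. As a finite-size example, $\mu=0$, $\Lambda=50$, $\varepsilon=0.1$ and $Y=0.8$ in (2) give $g\ge1.0$. We show below that $x\le n\lambda^3$, and the measured $n\lambda^3\approx1.5$ [11] then gives $\bar D\gtrsim0.55\,\hbar/m$.

To obtain equalities we add a third input.

(iii) The core is an ohmic conductor with a finite, otherwise arbitrary, bulk conductivity $\sigma_{\rm s}(\mu,T)$.

Let
$$L=\ln\Lambda-\tfrac12\ln\ln\Lambda .$$
Our second result is that, as $\Lambda\to\infty$ at any fixed $T/T_F$,
$$\boxed{\ g=\kappa\,(L+\eta)+c_0+\int_{\ln\varepsilon}^{\eta}\Big(\frac{\sigma_{\rm s}}{\sigma_0}-\kappa\Big)d\eta'+o(1).\ }\tag{4}$$
The integral is absent if there is no core. Here $\kappa\sigma_0$ is the exact conductivity of the dilute homogeneous gas. The pure number $c_0$ is independent of $\eta$, $\varepsilon$ and the core. It is defined by a planar kinetic problem, and we do not evaluate it. We find
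$$\frac{39}{38}\le\kappa\le1.0275.\tag{5}$$
The largest $Y$ allowed in (3) is $L+O(1)$, so the first bound in (3) is asymptotically within 3% of the exact answer.

Equation (5) also fixes the high-temperature law of the homogeneous gas. Its coefficient is
$$1.1365\ \le\ \frac{mD_{\rm s}^{\rm bulk}}{\hbar}\Big(\frac{T_F}{T}\Big)^{3/2}\le\ 1.1379 ,$$
in place of the one-moment value $1.11$ [1,12]. The lower end is a two-term Sonine approximation, of the kind used in [13]. The upper end controls all remaining orders.

We now turn to the quantities measured in [1]. Let $\tau$ be the lifetime of the slowest spin dipole mode and $d$ the separation of the two centres of mass. Then $\Gamma_{\rm sd}=\omega_z^2\tau$ and $D_{\rm s}=nd/[\tau\,\partial_z(n_\uparrow-n_\downarrow)]$, with densities taken at the trap centre, where $\eta=\eta_0$. At every fixed $T/T_F$,
$$\Gamma_{\rm sd}=\frac{T}{A\hbar}\,\frac{\Sigma(\eta_0)}{\kappa L+O(1)},\qquad D_{\rm s}=\Phi(\eta_0)\,\big[\kappa L+O(1)\big]\,\frac{\hbar}{m},\tag{6}$$
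where
$$\Sigma(\eta_0)=\max_{p(0)=0}\frac{\int_0^\infty x(\eta_0-\zeta^2/2)\,p^2\,d\zeta}{\int_0^\infty p'^2\,d\zeta}.\tag{7}$$
The function $\Phi$ is given after Eq. (S12). Both $\Sigma$ and $\Phi$ contain only equilibrium quantities. The measured $D_{\rm s}$ also obeys a finite-size bound like (3), given in Eq. (S13).

The plateau value $6.3\,\hbar/m$ is therefore not a universal number: at the same $T/T_F$, the trapped diffusivity grows without bound with the cloud radius. In a sufficiently wide cloud the halo carries most of the current at any fixed $T/T_F$, however low.

The universal information can still be recovered. In (4) the logarithms and $c_0$ are the same for all slices, so
$$\lim_{\omega\to0}\ \frac{m\omega^2}{2\pi}\,\big[G(\mu_1)-G(\mu_2)\big]=\int_{\mu_2}^{\mu_1}\sigma_{\rm s}(\mu,T)\,d\mu .\tag{8}$$
This is a transport counterpart of the Ho–Zhou relation between axial density and bulk pressure [14]. Images of a relaxing cloud give the axial current, through the continuity equation, and the gradient that drives it. They thus determine $G(\mu)$, and from it the bulk diffusivity $\sigma_{\rm s}/\chi_{\rm s}$, with no assumed velocity profile.

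In conclusion, a unitary Fermi gas in an elongated harmonic trap obeys a dc quantum limit on spin diffusion that requires no theory of transport at strong coupling. The results assume that the trap is harmonic throughout the halo, and they neglect corrections there of relative order $\varepsilon$. Since $L$ grows slowly, the $O(1)$ terms in (6) matter in present experiments. We have not bounded the diffusivity of the homogeneous degenerate gas, which has no halo. That problem remains open.

**Methods Summary**

We test the Boltzmann equation against functions that vanish in the core, so that the core enters only through the power balance. Free streaming makes the problem non-self-adjoint. Its treatment follows the idea behind variational principles for non-reversible Markov processes [15]. Test functions constructed along free orbits control the collisionless region. The susceptibility is bounded by spin reflection positivity [16].

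---

# Supplementary Information

## Kinetic Equation and Basic Estimates

We measure lengths in $R$, velocities in $\sqrt{T/m}$ and times in $1/\omega$. Brackets $\langle\cdot\rangle$ denote an average over the unit Maxwellian $M(\mathbf v)$. Double brackets denote an average over two independent velocities $\mathbf v,\mathbf v_*$, and $w=|\mathbf v-\mathbf v_*|$. The letter $C$ denotes constants independent of $\Lambda$.

Write $f_{\uparrow,\downarrow}=f^0(1\pm hFR/T)$, with $h$ axially symmetric and odd in $v_z$. The resonant cross section is $16\pi\hbar^2/m^2w^2$ in physical units. Scattering is isotropic, so the two outgoing terms cancel in the spin channel [7]. Input (i) reads
$$\mathcal Sh+\Gamma Kh=v_z\qquad(u>u_c),\tag{S1}$$
$$\mathcal S=\mathbf v_\perp\!\cdot\nabla_{\mathbf r}-\mathbf r\cdot\nabla_{\mathbf v},\qquad \Gamma=\frac{\Lambda}{A}e^{\eta-u},\qquad Kh=c\!\int\! M_*\frac{h-h_*}{w}\,d^3v_*,\qquad c=\frac{3\sqrt\pi}{2}.$$
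Here $\langle v_zKv_z\rangle=1$, and $\omega\Gamma$ is the local one-moment drag rate of [1].

For functions odd in $v_z$, define
$$|f|_+^2=\langle fKf\rangle=\frac c2\Big\langle\!\Big\langle\frac{(f-f_*)^2}{w}\Big\rangle\!\Big\rangle,\qquad |q|_-=\sup_f\frac{\langle qf\rangle}{|f|_+},\qquad \|f\|_\pm^2=\int_{u_c}^\infty|f|_\pm^2\,du .$$
Since $\langle qf\rangle=\frac12\langle\!\langle(q-q_*)(f-f_*)\rangle\!\rangle$, the Cauchy–Schwarz inequality gives
$$|q|_-^2\le\frac1{2c}\langle\!\langle w\,(q-q_*)^2\rangle\!\rangle\le\frac2c\big\langle\sqrt{3+v^2}\;q^2\big\rangle.\tag{S2}$$
Taking $q=f/\sqrt{3+v^2}$ gives the left side of
$$\frac c2\Big\langle\frac{f^2}{\sqrt{3+v^2}}\Big\rangle\le|f|_+^2\le2c\,\langle Uf^2\rangle,\qquad U=\int\frac{M_*}{w}\,d^3v_*=\frac{\operatorname{erf}(v/\sqrt2)}{v}.\tag{S3}$$
The right side follows from $(f-f_*)^2\le2f^2+2f_*^2$.

By the Riesz theorem, $K\psi=v_z$ has a unique odd solution of finite norm. We set $\kappa=\langle v_z\psi\rangle=|v_z|_-^2$. Uniqueness makes $\psi$ invariant under rotations about the $z$ axis.

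The equation can be written $\psi=(v_z/c+V_\psi)/U$, where $V_\psi$ is the Coulomb potential of $M\psi$. Since $M\psi\in L^1\cap L^2$, this potential is bounded. Then $M\psi\in L^1\cap L^\infty$, so $V_\psi$ is $C^1$ with bounded gradient. Hence $\psi$ and $\nabla\psi$ are polynomially bounded.

Put $k=\Gamma h$. Let $g_c$ and $Q_c$ be the current and the dissipation in the core, in the units of $g$. Input (ii) is
$$g=g_c+\int_{u_c}^\infty\!\langle v_zk\rangle\,du=Q_c+\|k\|_+^2,\qquad Q_c\ge0.\tag{S4}$$
We consider steady states with finite dissipation and absolutely convergent current. Input (iii) is used in the form
$$g_c^2\le BQ_c,\qquad \lim_{\Lambda\to\infty}g_c=\int_{\ln\varepsilon}^\eta\frac{\sigma_{\rm s}}{\sigma_0}\,d\eta',\tag{S5}$$
with one constant $B$ for all $\Lambda$ and all $\eta\le\eta_0$. The inequality is Cauchy–Schwarz applied to Joule heating. A slice with no core has $g_c=Q_c=0$.

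The measure $\Gamma M\,du\,d^3v$ is invariant under free motion. Let $\phi$ be absolutely continuous along free orbits and vanish at the core boundary, if there is one. Multiplying (S1) by $\phi$ and integrating by parts along orbits gives
$$\int\big\langle k\,(\Gamma K\phi-\mathcal S\phi)\big\rangle\,du=\int\Gamma\,\langle v_z\phi\rangle\,du.\tag{S6}$$
No boundary condition on $h$ is needed.

## Lower Bound on the Diffusivity

Take $\phi=v_za(u)$, so that $\mathcal S\phi=\sqrt{2u}\,v_rv_z\,a'$. With $\langle\!\langle w^3\rangle\!\rangle=32/\sqrt\pi$, the first inequality in (S2) gives
$$|v_rv_z|_-^2\le\frac{\langle\!\langle w^3\rangle\!\rangle}{6c}=\frac{32}{9\pi}.$$
The functions $K\phi$ and $\mathcal S\phi$ have opposite parity in $v_r$, so they are orthogonal in the minus norm. Equations (S4) and (S6) therefore give
$$g\ge\|k\|_+^2\ge\frac{\big(\int\Gamma a\,du\big)^2}{\int\big(\Gamma^2a^2+\frac{64}{9\pi}\,u\,a'^2\big)du}.$$
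With no core, $a=1$ is allowed and yields $g\ge2$.

With a core, let $\Gamma_c=\varepsilon\Lambda/A$ and $a=(e^{\min(u-u_c,\,Y)}-1)/\Gamma_c$. Then
$$\int\Gamma a=Y,\qquad\int\Gamma^2a^2=Y-1+e^{-Y},\qquad\int u\,a'^2\le\frac{(u_c+Y)(e^{2Y}-1)}{2\Gamma_c^2}.$$
Since $32A^2/9\pi=\pi/4$, this proves (2). Under the condition in (3), the last term in the denominator of (2) is at most $\frac12(1-e^{-2Y})\le1-e^{-Y}$. Hence $g\ge Y$, which is the first inequality in (3).

For the second, regard the gas as the continuum limit of the attractive Hubbard model. A real Hubbard–Stratonovich field coupled to the density gives
$$Z(\mu_\uparrow,\mu_\downarrow)=\mathbb E\,[Z_1(\mu_\uparrow)Z_1(\mu_\downarrow)],$$
with a positive measure and a real one-species determinant $Z_1$. Thus
$$Z(\mu+\nu,\mu-\nu)^2\le Z(\mu+\nu,\mu+\nu)\,Z(\mu-\nu,\mu-\nu).$$
Taking logarithms and expanding to second order in $\nu$ gives the known inequality $\chi_{\rm s}\le\partial n/\partial\mu$ (compare [16]). Integration yields
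$$x\le n\lambda^3=\frac4{3\sqrt\pi}\Big(\frac{T_F}{T}\Big)^{3/2}.$$
Finally $3\sqrt\pi A/4=9\pi^{3/2}/32\sqrt2=1.10739\ldots$, which completes (3).

## Conductance of a Wide Cloud

Define $u_*>0$ by $\Gamma(u_*)^2=u_*$. Put $y=u-u_*$ and $W=u_*-u_c$, so that $\Gamma=\sqrt{u_*}\,e^{-y}$. For large $\Lambda$, we have $W>0$ in every slice with $\eta\le\eta_0$. Write
$$k=\psi\,\mathbf 1_{y<0}+\delta,\qquad J_-=\int_{-W}^0\langle v_z\delta\rangle\,dy,\qquad J_+=\int_0^\infty\langle v_z\delta\rangle\,dy .$$
Since $\|k\|_+^2=\kappa W+2J_-+\|\delta\|_+^2$, Eq. (S4) becomes
$$g=g_c+\kappa W+J_-+J_+,\qquad \|\delta\|_+^2+Q_c=g_c+J_+-J_-.\tag{S7}$$
We first bound $J_\pm$ and then show that their sum converges.

*Collisional region.* Let $a(y)$ be Lipschitz and vanish outside $(-W,0)$. For $\phi=a\psi/\Gamma$,
$$\mathcal S\phi=\frac{\sqrt{2u}}{\Gamma}\big[(a+a')v_r\psi-a\,\partial_{v_r}\psi\big].$$
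This is odd in $v_r$, so $\langle\psi\,\mathcal S\phi\rangle=0$. Also $\sqrt{2u}/\Gamma\le\sqrt2\,e^y$ for $y\le0$. Equations (S6) and (S2) give
$$\Big|\int a\langle v_z\delta\rangle\,dy\Big|=\Big|\int\langle\delta\,\mathcal S\phi\rangle\,dy\Big|\le C\|\delta\|_+\Big(\int(a^2+a'^2)e^{2y}dy\Big)^{1/2}.$$

For $1\le H\le W-1$, let $\theta_H$ equal 1 for $y\le-H$, fall linearly to 0 at $y=1-H$, and vanish beyond. Choose $a=\theta_H$, except for a linear rise from zero across $-W<y<-W+e^{-W}$. The omitted part of this thin layer contributes at most $\sqrt\kappa\,e^{-W/2}\|\delta\|_+$. Hence
$$\Big|\int\theta_H\langle v_z\delta\rangle\,dy\Big|\le C\big(e^{-H}+e^{-W/2}\big)\|\delta\|_+.\tag{S8}$$
Taking $H=1$ and using Cauchy–Schwarz on the remaining unit layer gives $|J_-|\le C\|\delta\|_+$. If $W<2$, Cauchy–Schwarz alone suffices.

*Collisionless region.* We claim that for all $H\ge0$,
$$\Big|\int_H^\infty\langle v_z\delta\rangle\,dy\Big|\le Ce^{-H/8}\|\delta\|_+.\tag{S9}$$

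On a free orbit, with time measured from an outer turning point,
$$u(t)=u_+-(u_+-u_-)\sin^2t,\qquad u_++u_-=u+v_\perp^2/2.$$
In particular $u_+\le u+v^2/2$ and $u_-\le v^2/2$. Consider an arc $|t|\le t_1\le\pi/2$ that descends from $u_+>u_*$ to $u_1=\max(u_*,u_-)$ at both ends. These arcs cover the region $y>0$.

Let a bar denote the time average over the arc. Put $y_1=u-u_1$, $b=e^{-y_1}$ and $\theta=\mathbf 1_{y>H}$, and define
$$q=v_z\,\bar\theta\,\frac{b}{\bar b},\qquad \phi(t)=\int_0^t(v_z\theta-q)\,dt',$$
with $q=\phi=0$ for $y<0$. The function $\phi$ vanishes at both ends of each arc. It is odd under $\mathbf v_\perp\to-\mathbf v_\perp$, so $\langle v_z\phi\rangle=0$. Equation (S6) gives
$$\Big|\int_H^\infty\langle v_z\delta\rangle\,dy\Big|=\Big|\int\langle\delta\,(q+\Gamma K\phi)\rangle\,dy\Big|\le\|\delta\|_+\big(\|q\|_-+\|\Gamma\phi\|_+\big).$$

To bound $q$, let $\Delta=u_+-u_1$. Concavity of the sine gives
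$$y_1=\Delta\Big(1-\frac{\sin^2t}{\sin^2t_1}\Big)\le2\Delta\Big(1-\frac{|t|}{t_1}\Big),\qquad\text{so}\qquad \bar b\ge\frac{1-e^{-2\Delta}}{2\Delta}\ge\frac1{1+2\Delta}.$$
Moreover $\Delta\le y_1+v^2/2$ and $y\ge y_1\ge\max(0,\,y-v^2/2)$. Therefore
$$q^2\le v^2(1+v^2+2y_1)^2e^{-2y_1}\le C(1+v^2)^3\,e^{-y/2+v^2/4}.$$

To bound $\phi$, note that $|\phi|\le|v_z|\,t_1\le\frac\pi2v\sin t_1$. If $u_-\le u/2$, then $\sin^2t_1=\Delta/(u_+-u_-)\le(2y+v^2)/u$. Otherwise $v^2>u$, and the same inequality is trivial. Since $u\ge u_*$,
$$\Gamma^2\phi^2\le\frac{\pi^2}{4}\,v^2(2y+v^2)\,e^{-2y}.$$

Both $q$ and $\phi$ vanish unless $y+v^2/2>H$, so both bounds may be multiplied by $e^{(y+v^2/2-H)/4}$. They remain integrable against $(1+v)M\,d^3v\,dy$. Equations (S2) and (S3) now give (S9).

*Boundedness.* By (S5), $g_c-Q_c\le B/4$. The second identity in (S7) then gives $\|\delta\|_+^2\le C\|\delta\|_++B/4$, so $\|\delta\|_+\le C$. It also gives $Q_c\le\sqrt{BQ_c}+C$, so $Q_c$ and $g_c$ are bounded. Thus
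$$|g-\kappa W|\le C\qquad\text{uniformly for }\eta\le\eta_0.\tag{S10}$$

*Convergence.* Let $\Lambda\to\infty$ at fixed $\eta$, so that $u_*\to\infty$ and $W\to\infty$. In local polar components,
$$\mathcal S=\sqrt{2u}\,(v_r\partial_y-\partial_{v_r})+\frac{v_\theta}{\sqrt{2u}}\,(v_\theta\partial_{v_r}-v_r\partial_{v_\theta}).$$
On smooth test functions of compact support in $(y,\mathbf v)$, the operator $\mathcal S/\sqrt{u_*}$ converges uniformly to $\mathcal S_0=\sqrt2\,(v_r\partial_y-\partial_{v_r})$.

Extend $\delta$ by zero to all real $y$. It is bounded in the plus norm, so it has weak limit points. For each limit point $\delta_\infty$, Eq. (S6) shows that $h=e^y(\psi\mathbf 1_{y<0}+\delta_\infty)$ solves
$$\mathcal S_0h+e^{-y}Kh=v_z,\qquad y\in\mathbb R.\tag{S11}$$
This describes a planar atmosphere under uniform gravity and contains no parameter.

Such a solution is unique. Let $h$ be the difference of two of them, so that $\|e^{-y}h\|_+<\infty$. By (S3) and $\langle|hKh|\rangle\le2c\langle Uh^2\rangle$, both $e^{-y}|hKh|$ and $e^{-y}h^2/(1+v)$ are integrable against the invariant measure $e^{-y}M\,dy\,d^3v$. They are therefore integrable in time along almost every parabolic orbit.

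Along such an orbit $\frac{d}{dt}h^2=-2e^{-y}hKh$, so $h^2$ has limits as $t\to\pm\infty$. These limits vanish because $e^{-y}/(1+v)\to\infty$. Integrating over all orbits gives $\|e^{-y}h\|_+=0$.

Hence $\delta$ converges weakly to a limit that does not depend on the core. For each $H$, the integral $\int_{y<H}(1-\theta_H)\langle v_z\delta\rangle\,dy$ converges. The two tails are uniformly small by (S8) and (S9). It follows that $J_-+J_+$ tends to a pure number $c_*$.

Finally,
$$W=\min(\eta,\ln\varepsilon)+\ln(\Lambda/A)-\tfrac12\ln u_*,\qquad u_*/\ln\Lambda\to1 .$$
Inserting this and (S5) into (S7) proves (4), with $c_0=c_*-\kappa\ln A$. Subtracting (4) at two values of $\eta$ gives (8).

## Relaxation of the Spin Dipole

For $\omega_z\to0$ each slice equilibrates before spin moves along the axis [7]. The difference $p=\mu_\uparrow-\mu_\downarrow$ then obeys $X\partial_tp=\partial_z(G\partial_zp)$. Let $\zeta=z\,\omega_z\sqrt{m/T}$, so that the slice at $\zeta$ has $\eta=\eta_0-\zeta^2/2$.

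Odd modes with no current at infinity are eigenfunctions of the compact operator $\mathcal G$ on $L^2((0,\infty),x\,d\zeta)$ with kernel
$$\mathcal G(\zeta,\zeta')=\int_0^{\min(\zeta,\zeta')}\frac{ds}{g(s)}.$$
The slowest mode gives $\Gamma_{\rm sd}=(T/A\hbar)\|\mathcal G\|$. Let $\mathcal G_0$ be the same operator with $g=1$. Its largest eigenvalue is $\Sigma(\eta_0)$, and this eigenvalue is simple because the kernel is positive.

The function $u_*(\eta)$ has slope between 0 and 1, so (S10) gives $|g(\zeta)-\kappa L|\le C(1+\zeta^2)$. For large $\Lambda$ we also have $g\ge2$ in every slice. Hence
$$\Big|\frac{\kappa L}{g(\zeta)}-1\Big|\le\frac{C(1+\zeta^2)^2}{L}.$$
The quadratic form of $\mathcal G$ is $\int_0^\infty g(s)^{-1}\big(\int_s^\infty xp\,d\zeta\big)^2ds$, and $x$ has a Gaussian tail in $\zeta$. Cauchy–Schwarz therefore gives
$$\|\kappa L\,\mathcal G-\mathcal G_0\|\le\frac CL\int_0^\infty(1+s^2)^2\Big(\int_s^\infty x\,d\zeta\Big)ds=O(1/L).$$
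This proves the first formula in (6). It also shows that the slowest mode converges in norm, at rate $1/L$, to the maximizer $p_0$ of (7).

For the diffusivity, let $N$ be the atom number per spin state. In physical units the mode satisfies
$$d=\frac2N\int_0^\infty zXp\,dz,\qquad G(0)\,\partial_zp(0)=\frac1\tau\int_0^\infty Xp\,dz ,$$
and $\partial_z(n_\uparrow-n_\downarrow)=\chi_{\rm s}\,\partial_zp$ at the centre. Substitution in the definition of $D_{\rm s}$ gives
$$D_{\rm s}=\frac{A\,\bar\zeta[p]}{\mathcal N\,x'(\eta_0)}\;g(0)\,\frac\hbar m,\tag{S12}$$
$$\bar\zeta[p]=\frac{\int_0^\infty\zeta\,x\,p\,d\zeta}{\int_0^\infty x\,p\,d\zeta},\qquad \mathcal N=\frac1{n(\eta_0)}\int_0^\infty\! d\zeta\int_{-\infty}^{\eta_0-\zeta^2/2}\! n\,d\eta' .$$
Since $\bar\zeta[p]=\bar\zeta[p_0]+O(1/L)$, the second formula in (6) follows, with $\Phi=A\,\bar\zeta[p_0]/\mathcal N x'(\eta_0)$.

The slowest mode is positive for $\zeta>0$, and the eigenvalue equation then makes it increasing. Chebyshev's integral inequality gives $\bar\zeta[p]\ge\bar\zeta[1]$. If the central slice satisfies the condition in (3), then, without input (iii),
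$$D_{\rm s}\ge\frac{A\,\bar\zeta[1]}{\mathcal N\,x'(\eta_0)}\;Y\,\frac\hbar m.\tag{S13}$$
As $\eta_0\to\infty$, $\bar\zeta[1]$ and $\mathcal N$ vary as powers, while the pairing gap makes $x'$ exponentially small. This prefactor, too, stays bounded away from zero on cooling.

## High-Temperature Coefficient

Let $e_0=v_z$ and $e_1=v_z(v^2-5)$. Put $\mathbf v=\mathbf P+\mathbf w/2$ and $\mathbf v_*=\mathbf P-\mathbf w/2$. The differences $e_i-e_{i*}$ are
$$w_z\qquad\text{and}\qquad w_z(P^2+w^2/4-5)+2P_z\,\mathbf P\cdot\mathbf w .$$
Gaussian integration gives
$$\langle e_0Ke_0\rangle=1,\qquad\langle e_0Ke_1\rangle=-\tfrac12,\qquad\langle e_1Ke_1\rangle=\tfrac{39}4 .$$
For $\psi_1=(39e_0+2e_1)/38$, the residual $q=v_z-K\psi_1$ is orthogonal to $e_0$ and $e_1$. Hence
$$\kappa=\frac{39}{38}+|q|_-^2 .$$

Since $Me_0=-\partial_{v_z}M$ and $Me_1=-\partial_{v_z}\nabla^2M$, their Coulomb potentials follow by differentiating $U$. With $E=\sqrt{2/\pi}\,e^{-v^2/2}$ this gives
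$$K\psi_1=\frac{c\,v_z}{38}\Big[(29+2v^2)U+2E+39\,\frac{E-U}{v^2}\Big].$$
Insert $U=E\sum_{j\ge0}v^{2j}/(2j+1)!!$ and put $s=v^2/2$. Then
$$K\psi_1=v_z\,e^{-s}\sum_{j\ge0}\gamma_j\frac{s^j}{j!},\qquad \gamma_j=\frac{3\,I_j}{38\sqrt2}\Big(4j+31-\frac{39}{2j+3}\Big),\qquad I_j=\frac{(2j)!!}{(2j+1)!!}.$$
To four decimals, $\gamma_0,\dots,\gamma_7$ are
$$1.0048,\quad1.0123,\quad0.9953,\quad0.9868,\quad0.9857,\quad0.9899,\quad0.9975,\quad1.0075 .$$

For $j\ge7$ we use
$$\gamma_{j+1}-\gamma_j=\frac{3\,I_j}{38\sqrt2}\;\frac{4j-23+117/(2j+5)}{2j+3}$$
and Wallis's inequality $I_j^2\le\pi/\ell$, where $\ell=4j+2$. They give
$$0<\gamma_{j+1}-\gamma_j\le\frac{6\sqrt\pi}{38\sqrt2}\,\frac{\ell-18}{\ell^{3/2}}<0.018,$$
because the middle expression is largest at $\ell=54$. Thus for $j\ge7$,
$$0<\gamma_j-1\le0.018\,(j-6.5)\le0.00075\,j(j-1),$$
where the last step is $(j-12)(j-13)\ge0$.

Together with the listed values, this shows that $|\gamma_j-1|\le0.0125+0.00075\,j(j-1)$ for all $j$. Summing the series gives
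$$|q|\le|v_z|\,(0.0125+0.00075\,s^2).$$
Under the weight $v_z^2M$, the first five moments of $s$ are $\frac52,\frac{35}4,\frac{315}8,\frac{3465}{16},\frac{45045}{32}$. Using $\sqrt{3+2s}\le(19+2s)/8$ in (S2), we obtain
$$|q|_-^2\le\frac2c\Big\langle v_z^2\,\frac{19+2s}{8}\,(0.0125+0.00075\,s^2)^2\Big\rangle<0.00116 .$$
This proves (5). Multiplying by $9\pi^{3/2}/32\sqrt2$ gives the bounds on the homogeneous high-temperature diffusivity.
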